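\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\cR{{\cal R}}
\def\cK{{\cal K}}
\def\cH{{\cal H}}
\def\eb{{\mathbf e}}
\def\bb{{\mathbf b}}
\def\rb{{\mathbf r}}
\def\tb{{\mathbf t}}
\def\vb{{\mathbf v}}
\def\wb{{\mathbf w}}
\def\ep{\epsilon}
\def\wt{\widetilde}
\def\re{\operatorname{Re}}
\def\qed{\hfill{\bf QED}\medskip}

\title{Uniqueness for an inverse problem for Rayleigh waves\\
from one dispersion curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose an isotropic elastic layer, with density and Lam\'e parameters
that are Lipschitz functions of depth, rests on a faster homogeneous half
space. We prove that the dispersion curves of the Rayleigh waves determine
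the thickness of the layer and, up to one constant factor, the density and
both Lam\'e parameters at every depth. No amplitudes are measured, and the
half space is also unknown. Any piece of one curve is enough, provided it
is not algebraic. If the shear speed is smallest at the surface, a high
frequency band of the fundamental mode is such a piece. The proof depends
on the conversions between the two speeds of propagation, which join the
modes into a single complex curve.
\end{abstract}

\section{Introduction}

In what follows $z\geq 0$ is depth, $x$ is the horizontal coordinate, and
bold letters are column vectors. The subscripts $0$, $h$, $\infty$ on a
material quantity denote its values at $z=0$, at $z=h-$ and in $z>h$. A
tilde marks the objects belonging to a second medium, and $\ep,\eta$ are
signs. A {\em medium} consists of a thickness $h>0$ and functions
$\lambda,\mu,\rho$ which are Lipschitz on the layer $[0,h]$ and constant in
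the substrate $(h,\infty)$, with $\rho$, $\mu$, $\lambda+\mu$ positive. Put
$\sigma=\lambda+2\mu$, $c_P=\sqrt{\sigma/\rho}$, $c_S=\sqrt{\mu/\rho}$, and
let $C_P,C_S$ be the two speeds in the substrate. We always assume that
\begin{equation}
c_P(z)<C_P,\qquad c_S(z)<C_S,\qquad 0\leq z\leq h. \label{eq:fast}
\end{equation}
The profiles need not be monotone.

Consider a displacement $U(z)e^{st-kx}$ in the $(x,z)$ plane, with traction
$-\Sigma(z)e^{st-kx}$ on horizontal planes. In terms of the slowness
$p=k/s$ and the continuous vector $\wb=(sU,\Sigma)$, the elastic wave
equation is
\begin{equation}
\wb'=-sJH(z,p)\wb, \label{eq:sys}
\end{equation}
where
\[
J=\begin{bmatrix}0&I_2\\ I_2&0\end{bmatrix},\qquad
H=\begin{bmatrix}
\rho-(\sigma-\lambda^2/\sigma)p^2&0&0&-p\lambda/\sigma\\
0&\rho&-p&0\\ 0&-p&1/\mu&0\\ -p\lambda/\sigma&0&0&1/\sigma
\end{bmatrix}.
\]
Written for $(U,\Sigma)$, this system is polynomial in $s^2$ and $k$. A
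solution is {\em free} if $\Sigma(0)=0$. For $s=-i\omega$, $k=-i\xi$ and
$\xi>0$, the square integrable free solutions are the eigenfunctions, with
eigenvalue $\omega^2$, of a positive self-adjoint operator whose essential
spectrum is $[C_S^2\xi^2,\infty)$. The frequencies below $C_S\xi$, repeated
according to multiplicity, are written
$\omega_1(\xi)\leq\omega_2(\xi)\leq\dots$. The function $\omega_j$ is the
$j$th Rayleigh {\em mode}, $\omega_1$ is the {\em fundamental} mode, and the
union $\cR$ of their graphs is the dispersion diagram. Our problem is to
determine the medium from $\cR$, or from a part of $\cR$.

This problem is the basis of surface wave inversion, which has been used
since at least [DE62] to estimate the structure of the crust and of soils;
see [AR02]. Phase velocities can be measured without knowing the source, and
usually only the fundamental mode is observed. Multiplying
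$\lambda,\mu,\rho$ by the same constant does not change $\cR$. It is not
evident that this is the only ambiguity. At each $\xi$ the diagram provides
finitely many eigenvalues and no norming constants, while three functions
are unknown. Some condition on the data is also needed if homogeneous half
spaces are allowed: there $\cR$ is a straight line, which gives one relation
between two speeds. Our main result says that it is enough for the data to
be transcendental.

\begin{theorem}[Uniqueness]\label{thm:main}
Suppose that for two media the intersection $\cR\cap\wt\cR$ contains a
bounded set which lies on no algebraic curve. Then $h=\wt h$ and
$(\wt\lambda,\wt\mu,\wt\rho)$ is a constant multiple of
$(\lambda,\mu,\rho)$ on $[0,\infty)$.
\end{theorem}

By a {\em band} we mean a compact interval of positive length in $\xi>0$. A
mode defined on a band is {\em algebraic} there if its graph over the band
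lies on an algebraic curve. Let $c_R<c_S(0)$ be the Rayleigh speed of the
material at the surface.

\begin{theorem}[Modes which determine the medium]\label{thm:modes}
\ \\
(a) There is a number $N$, depending only on the medium, such that on any
band at most $N$ modes are algebraic, whereas the number of modes tends to
infinity with $\xi$. In particular $\cR$ determines every medium up to a
constant factor.\\
(b) Suppose $c_R<\min c_S$, as happens when $c_S$ is smallest at the
surface. Then there is a $\xi_0$ such that the fundamental mode is algebraic
on no band in $(\xi_0,\infty)$. If this mode exists and is simple for all
$\xi>\xi_1$, one may take $\xi_0=\xi_1$.
\end{theorem}

In (b) nothing further is assumed about the competing medium. These are
statements about exact data. They rest on analytic continuation and give no
stability. We do not treat jumps inside the layer or media violating
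(\ref{eq:fast}), and we do not know whether algebraic modes occur at all.

The uniqueness question for dispersion data was studied for Love waves, which
obey a scalar equation, by Gerver and Kazhdan [GK67], and for finitely many
homogeneous layers by de Hoop, Garnier, Iantchenko and Ricaud [HGIR24]. For
Rayleigh waves the closest result we know is that of de Hoop, Iantchenko, van
der Hilst and Zhai [HIHZ20]. They recover the shear speed from the
semiclassical spectrum, which involves all the modes at high frequency, under
conditions on the shape of the profile. Beals, Henkin and Novikova [BHN95]
and de Hoop and Iantchenko [HI22] recover elastic parameters from spectral
data which include amplitudes. Amplitudes are also part of the data in the
layer stripping results [YL85], [SaSy87], and in the recent theorems based on
the Dirichlet-to-Neumann map, such as [OAI26], [DD26], [ISSW26]. To our
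knowledge it was not known that $\cR$ determines the three profiles, even if
all the modes are given.

Our approach comes from the work of Rakesh and Sacks [RS09] on a two speed
system in one space dimension. They sort the response into the three kinds of
round trip, fast, mixed and slow. They isolate each kind by pairing fast
waves and slow waves in Green's identity, and they arrive at a Volterra
inequality. The slow waves are due to Belishev, Blagovestchenskii and Ivanov
[BBI97], and [RS09] traces the use of the identity to work of Santosa and
Symes and to [SaSy87]. We use this idea twice. Its direct use gives the
following theorem, which is of a known kind. We prove it because we need it
for unknown speeds, unknown thickness and Lipschitz profiles. Let
$L(s,p)\subset\C^4$ be the plane of the values $\wb(h)$ of the free
solutions.

\begin{theorem}[The layer from its impedance]\label{thm:layer}
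Let $0<p_1<1/\max_{\rm layers}(c_P,\wt c_P)$. If $L(s,p)=\wt L(s,p)$ for
$\re s>0$ and $p\in\{0,p_1\}$, then $h=\wt h$ and the two layers coincide.
\end{theorem}

The second use, and the new step, is in getting from one dispersion curve to
$L$. The three round trips produce the leading terms of the Rayleigh
determinant. We show that, because of the conversions between fast and slow
waves, consecutive high frequency resonances lie on one complex curve. Hence
the zero set of the determinant is irreducible, apart from algebraic
components. Analytic continuation from one eigenvalue branch to the others is
familiar from [BW69] and from Bloch varieties [KT90]. The recovery of a scalar
potential from its resonances is in [Ko04], and the four sheets of the
Rayleigh determinant are studied in [HI23].

To state this step, use as independent variables $(\alpha,\beta)\in\C^2$,
where
\[
\alpha^2=s^2/C_P^2-k^2,\qquad \beta^2=s^2/C_S^2-k^2.
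\]
Let $\tb_P(\alpha)$ and $\tb_S(\beta)$ be the values $\Sigma(0)$ of the
solutions which in the substrate have $U=(k,\alpha)e^{-\alpha(z-h)}$ and
$U=(\beta,-k)e^{-\beta(z-h)}$, respectively. Define
\[
\Delta(\alpha,\beta)=\det[\tb_P(\alpha),\tb_S(\beta)],\qquad
\Delta_{\ep\eta}(\alpha,\beta)=\Delta(\ep\alpha,\eta\beta).
\]
The reflection $x\mapsto -x$ shows that $\Delta$ is even in $k$. So it is an
entire function of $(\alpha,\beta)$. It has finite order and is real at real
points, and the points of $\cR$ are its zeros with $\alpha>\beta>0$ and $k^2<0$.

We consider real $p$ in one of the ranges
\begin{equation}
0<p<1/C_P\qquad\text{or}\qquad p>1/\min c_S. \label{eq:range}
\end{equation}
Let $a=(c_P^{-2}-p^2)^{1/2}$ and $b=(c_S^{-2}-p^2)^{1/2}$. In the layer these
are taken positive in the first range, and positive multiples of $i$ in the
second. For $a_\infty,b_\infty$ we allow all signs. A choice of signs is a
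{\em sheet}, and the {\em physical} sheet is the one following the rule for
the layer. On each sheet, $(\alpha,\beta)=s(a_\infty,b_\infty)$ makes $\Delta$
a holomorphic function of $(s,k)$ for $k/s$ near $p$. The set $k=ps$ is called
{\em the line $p$}. Put $\gamma=\rho-2\mu p^2$ and
\begin{gather*}
d=2(\mu_\infty-\mu_h),\qquad m=\rho_\infty-dp^2,\qquad n=\rho_h+dp^2,\qquad
l=m-\rho_h,\\
K_0=l^2p^2+n^2a_\infty b_\infty,\quad K_1=\rho_h\rho_\infty b_\infty,\quad
K_2=\rho_h\rho_\infty a_\infty,\quad K_3=m^2+d^2p^2a_\infty b_\infty,\\
S_{\ep\eta}=K_0+\ep K_1a_h+\eta K_2b_h+\ep\eta K_3a_hb_h,\qquad
W=p(lm+nd\,a_\infty b_\infty),\\
R_\pm=\gamma_0^2\pm4\mu_0^2p^2a_0b_0,\qquad W_0=2\mu_0p\gamma_0,\qquad
\varkappa^2=a_0b_0a_hb_h .
\end{gather*}
Here $R_+$ and $S_{++}$ are the classical Rayleigh and Stoneley functions
[AR02]. Finally let
\begin{equation}
T(\theta,\phi)=\sum_{\ep,\eta}\ep\eta\,R_{\ep\cdot\eta}S_{\ep\eta}\,
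e^{\ep\theta+\eta\phi}+8\varkappa WW_0, \label{eq:T}
\end{equation}
where $\ep\cdot\eta$ is the product of the signs, and let
$\tau_P=\int_0^ha\,dz$, $\tau_S=\int_0^hb\,dz$, $\tau=\tau_P+\tau_S$.

\begin{theorem}[Structure of the Rayleigh determinant]\label{thm:structure}
\ \\
(a) Let $p$ satisfy (\ref{eq:range}), fix a sheet, and put
$\theta=s\tau_P(k/s)$, $\phi=s\tau_S(k/s)$. As $|s|\to\infty$ with $k-ps$
bounded, for a suitable sign of $\varkappa$,
\begin{equation}
\Delta=-\frac{s^4}{4\rho_0\rho_h\varkappa}
\left(T(\theta,\phi)+o\big(e^{|\re\theta|+|\re\phi|}\big)\right).
\label{eq:asym}
\end{equation}
(b) All but finitely many $p\in(0,1/C_P)$ are {\em regular}, in the following
sense. On every sheet the five coefficients of $T$ are nonzero, the zeros of
$\Delta$ on the line $p$ lie in a strip $|\re s|\leq {\rm const}$, and
infinitely many lie in the upper half plane. Further, for any narrow cone
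$\cK=\{|s|>s_0,\ |k/s-p|<\delta\}$, all but finitely many of these upper zeros
lie in one connected component $\Gamma$ of
$\{\Delta=0,\ d\Delta\neq0\}\cap\cK$.\\
(c) The zero set of $\Delta$ in $\C^2$ is $X\cup\overline X\cup Y$. Here $X$ is
an irreducible curve which is not algebraic, $\Delta$ vanishes simply on $X$
and on its complex conjugate $\overline X$, and $Y$ is algebraic.
\end{theorem}

Sections \ref{sec:main} and \ref{sec:modes} derive Theorems \ref{thm:main} and
\ref{thm:modes} from the other two theorems. Most of the work in Section
\ref{sec:main} goes into showing that the algebraic components, which the data
do not see, cannot distinguish two media. Theorem \ref{thm:layer} is proved in
Section \ref{sec:layer} and Theorem \ref{thm:structure} in Section
\ref{sec:structure}. Those two sections use only subsection \ref{sub:prelim}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

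\subsection{Preliminaries}\label{sub:prelim}

The eigenvectors of $JH$ for the eigenvalues $\pm a$ and $\pm b$ are
$\vb_P(\pm a)=\eb_1\pm a\eb_2$ and $\vb_S(\pm b)=\eb_3\pm b\eb_4$, where
\[
\eb_1=(p,0,0,\gamma),\quad \eb_2=(0,1,2\mu p,0),\quad
\eb_3=(0,-p,\gamma,0),\quad \eb_4=(1,0,0,-2\mu p).
\]
The $\eb_j$ form a basis for every $p$. Eigenvectors with different eigenvalues
are $J$-orthogonal, and $\vb_P(a)^TJ\vb_P(a)=2\rho a$,
$\vb_S(b)^TJ\vb_S(b)=2\rho b$. The solutions defining $\tb_P,\tb_S$ have
$\wb(h)=s^2\vb_P^\infty$ and $s^2\vb_S^\infty$, where
$\vb_P^\infty=\vb_P(a_\infty)$, $\vb_S^\infty=\vb_S(b_\infty)$ are formed with
the substrate. In the basis at $z=h-$,
\begin{equation}
\begin{split}
\rho_h\vb_P^\infty&=m\eb_1+na_\infty\eb_2+dpa_\infty\eb_3-lp\,\eb_4,\\
\rho_h\vb_S^\infty&=-dpb_\infty\eb_1+lp\,\eb_2+m\eb_3+nb_\infty\eb_4.
\end{split}\label{eq:interface}
\end{equation}
The plane spanned by $\vb_P(a),\vb_S(b)$ is the graph of the impedance
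\begin{equation}
Z=\begin{bmatrix}Ma&p(2\mu-M)\\-p(2\mu-M)&Mb\end{bmatrix},\qquad
M=\frac{\rho}{p^2+ab}. \label{eq:Z}
\end{equation}
Solutions of (\ref{eq:sys}) satisfy the flux identity
\begin{equation}
(\wb^*J\wb)'=-2\re(s\,\wb^*H\wb), \label{eq:flux}
\end{equation}
and $H$ is positive definite for real $p$ with $|p|<1/c_P$.

Let $D={\rm diag}(1,-1,-1,1)$, so that $DHD=H$ and $DJD=-J$. The form
$\Omega(\wt\wb,\wb)=\wt\wb^TDJ\wb$ is antisymmetric. For solutions in two media
we have Green's identity
\begin{equation}
\Omega(\wt\wb,\wb)'=-s\,\wt\wb^TD(H-\wt H)\wb. \label{eq:green}
\end{equation}

\begin{lemma}\label{lem:basic}
(a) There is an entire function $F$ of $(s^2,k^2)$ with
\begin{gather}
\det[\tb_P(\alpha),\tb_P(-\alpha)]=-2\alpha kF,\qquad
\det[\tb_S(\beta),\tb_S(-\beta)]=-2\beta kF,\nonumber\\
\Delta_{++}\Delta_{--}-\Delta_{+-}\Delta_{-+}=4\alpha\beta k^2F^2.
\label{eq:plucker}
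\end{gather}
(b) With $g=\rho_\infty s^2-2\mu_\infty k^2$, the lowest homogeneous parts of
$\Delta$ and $F$ are $-(g^2+4\mu_\infty^2k^2\alpha\beta)$ and
$-2\mu_\infty g$.\\
(c) The function $\Delta(\alpha,-\alpha)$ is even and not identically zero.\\
(d) On the physical sheet of a line $p\in(0,1/C_P)$, every zero $s\neq0$ of
$\Delta$ has $\re s<0$.
\end{lemma}

\noindent{\bf Proof.}
The bivector $(\eb_1\wedge\eb_2-\eb_3\wedge\eb_4)/\rho$ does not depend on the
material and is, up to sign, dual to $\Omega$. By (\ref{eq:green}) the flow
preserves it, and its traction minor is zero. So the determinants in (a),
divided by $\alpha$ and $\beta$ respectively, are equal. They are odd in $k$,
which defines $F$, and (\ref{eq:plucker}) is the Pl\"ucker relation for four
vectors in $\C^2$. Part (b) holds because on each line the flow of
(\ref{eq:sys}) across the layer is $I+O(s)$.

If $\beta=-\alpha$ then $s=0$ and $k^2=-\alpha^2$. So
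$\tb_S(-\alpha)=-(\alpha/k)\tb_P(-\alpha)$ and
$\Delta(\alpha,-\alpha)=2\alpha^2F$. With (b) this gives (c). In (d), a zero
gives a free solution with $\wb(h)$ a nonzero combination of
$\vb_P^\infty,\vb_S^\infty$. Its flux $\wb^*J\wb$ is zero at $0$ and positive at
$h$, so (\ref{eq:flux}) gives $\re s<0$. \qed

\begin{lemma}\label{lem:kron}
Let $\mathbb K$ be a field of algebraic functions of $p$ on an interval, and let
$u=\sum u_j(p)s^j$ with $u_j\in\mathbb K$. If $u$ is a rational function of $s$
for uncountably many $p$, then $u\in\mathbb K(s)$.
\end{lemma}

\noindent{\bf Proof.}
By Kronecker's criterion, a power series over a field is rational exactly when
the determinants $\det(u_{i+j})_{0\leq i,j\leq N}$ vanish for all $N$ beyond
some $N_0$. One $N_0$ serves for infinitely many $p$, and an algebraic function
with infinitely many zeros is zero. \qed

\begin{lemma}\label{lem:dom}
Let the square matrix $G(z,p')$ be continuous, and Lipschitz in $z\in[0,h]$
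uniformly in $p'$. Suppose each $G(z,p)$ has a simple eigenvalue whose real part
exceeds those of the others. Let $\wb'=-tG(z,p')\wb$, where $t\to+\infty$,
$p'\to p$, and $\wb(h)$ tends to a vector with a nonzero spectral projection for
this eigenvalue. Then the direction of $\wb(0)$ is within $O(1/t)$ of the
corresponding eigenline of $G(0,p')$.
\end{lemma}

\noindent{\bf Proof.}
Follow the flow on projective space as $z$ decreases. With frozen coefficients,
the eigenline attracts every line having a nonzero projection, so the solution
reaches any fixed neighborhood of it within a distance $O(1/t)$ of $h$. By
compactness there is an $\ell$ such that, near the eigenline, each frozen flow
halves the distance to it over a depth $\ell/t$. Over this depth the true flow
differs from the frozen one by $O(1/t)$, and the eigenline moves by $O(1/t)$.
Now iterate. \qed

\subsection{The substrate}

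We will use a consequence of (\ref{eq:asym}). Take $\Delta$ and $\wt\Delta$ on
any sheets, over a line which is regular for both; the two media may be equal.
\begin{itemize}
\item[($*$)] If $\wt\Delta/\Delta$ has finitely many zeros and poles on the line,
then $\tau=\wt\tau$, and the quotient is rational in $s$ with a finite nonzero
limit at infinity.
\end{itemize}
Indeed, by Hadamard's theorem the quotient is a rational function times
$e^{cs}$. As $\re s\to\pm\infty$ it behaves like a nonzero multiple of
$e^{\pm(\wt\tau-\tau)s}$. So $c=\wt\tau-\tau=-c$.

Let $\pi(\alpha,\beta)=(s^2,k^2)$, a proper map with finite fibers. The points
of $\cR\cap\wt\cR$ which come from $Y$ or $\wt Y$ lie on one algebraic curve.
So infinitely many points of the given bounded set come from real points of
$X\cup\overline X$, and also from real points of the corresponding set for the
second medium. A real point of $X\cup\overline X$ lies on both curves, and
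distinct irreducible curves meet in a discrete set. Since $\pi(X)$ is an
irreducible curve by Remmert's theorem, we obtain
\begin{equation}
X=\overline X,\qquad \wt X=\overline{\wt X},\qquad \pi(X)=\wt\pi(\wt X).
\label{eq:same}
\end{equation}

Take a line which is regular for both media. The component $\wt\Gamma$ for the
physical sheet lies in $\wt X$, because $\wt Y$ meets the line in finitely many
points. By (\ref{eq:same}) the product of the four $\Delta_{\ep\eta}$ vanishes
on $\wt\Gamma$, hence so does one factor $\Delta_{\ep\eta}$. Then $\wt\Gamma$
meets the component $\Gamma$ of this factor, the two smooth curves coincide
near the meeting point, and $\wt\Delta$ vanishes on $\Gamma$. So
$\wt\Delta/\Delta_{\ep\eta}$ is holomorphic and nonzero at all but finitely many
upper zeros of either function. The same holds for the lower zeros by reality.
Thus
\[
s\,\partial_s\log(\wt\Delta/\Delta_{\ep\eta})
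\]
is rational in $s$, with the same $\ep,\eta$ for uncountably many $p$. Its
Taylor coefficients lie in
$\mathbb K=\C(p,a_\infty,b_\infty,\wt a_\infty,\wt b_\infty)$, so by Lemma
\ref{lem:kron} it belongs to $\mathbb K(s)$.

Suppose one of $C_P,C_S$ were different from both $\wt C_P$ and $\wt C_S$.
Continuation around its reciprocal is an automorphism of $\mathbb K$ which
changes the sign of one of $a_\infty,b_\infty$ and fixes the other generators.
Applying it and subtracting, we find two sheets, differing in one sign, for
which the quotient of the two determinations of $\Delta$ satisfies ($*$) on
almost every line. By (\ref{eq:asym}) the two sums $T(s\tau_P,s\tau_S)$ are
then proportional. Their five exponents are distinct because
$0<\tau_P<\tau_S$, so the two vectors $(K_1,K_2)$ are proportional. This is
impossible, as exactly one entry changes sign.

Hence $C_P=\wt C_P$ and $C_S=\wt C_S$. After multiplying the second medium by a
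constant we may assume that the substrates are equal. The two sets of real
points used for (\ref{eq:same}) now coincide, so $X=\wt X$. By Theorem
\ref{thm:structure}(c),
\[
r:=\wt\Delta/\Delta
\]
is a rational function of $(\alpha,\beta)$ times $e^u$, with $u$ entire. By
($*$), $u$ is constant on infinitely many lines through the origin, so it is
constant. Thus $r$ is a real rational function. Also by ($*$), its numerator and
denominator have the same degree. We will show that $r=1$.

\subsection{A relation between the sheets}

Put $r_{\ep\eta}=r(\ep\alpha,\eta\beta)$. We claim that
\begin{equation}
r_{++}r_{--}=r_{+-}r_{-+}=(\wt F/F)^2. \label{eq:square}
\end{equation}
For all but finitely many $p\in(0,1/C_P)$, each $r_{\ep\eta}$ is a nonzero
holomorphic function of $(1/s,k/s)$ near $(0,p)$. The map
$(s,k)\mapsto(-s,-k)$ exchanges opposite sheets. So $r_{+-}r_{-+}$ has a
holomorphic square root $q$ in a cone $\cK$, which is invariant under this map
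and real at real points. With $G_\pm=\wt F\pm qF$, the identities
(\ref{eq:plucker}) for the two media give
\begin{equation}
4\alpha\beta k^2G_+G_-=(r_{++}r_{--}-r_{+-}r_{-+})\Delta_{++}\Delta_{--}.
\label{eq:GG}
\end{equation}
Suppose the bracket is not identically zero, and choose a regular line on which
it does not vanish identically. One of $G_\pm$, say $G_-$, vanishes on $\Gamma$.
By reality, $G_-/\Delta_{++}$ is holomorphic on the line for large $|s|$. Now
$G_-$ is even in $s$, and by Lemma \ref{lem:basic}(d) the functions
$\Delta_{++}$, $\Delta_{--}$ have no common zero $s\neq0$. So
$G_-/(\Delta_{++}\Delta_{--})$ is holomorphic for large $|s|$ as well.

By (\ref{eq:GG}), $G_+$ then has no large zeros. Being even and of exponential
type, it is $O(|s|^N)$ for some $N$. Hence $|G_-|\geq s^{-N'}e^{2\tau s}$ for
some $N'$ and large positive $s$. But (\ref{eq:plucker}) and (\ref{eq:asym})
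give $G_-=O(s^2e^{\tau s})$. This contradiction shows that the bracket
vanishes, and (\ref{eq:GG}) gives (\ref{eq:square}).

\subsection{Algebraic factors}

Let $V$ be an irreducible algebraic curve in the $(\alpha,\beta)$ plane which is
not a line through the origin. It meets all but finitely many lines $p$, on
each sheet, at a point with $s\neq0$. Since $s$ and $-s$ cannot both have
negative real part, Lemma \ref{lem:basic}(d) gives:
\begin{itemize}
\item[($**$)] If $\Delta_{\ep\eta}$ or $\wt\Delta_{\ep\eta}$ vanishes on $V$,
then neither $\Delta_{-\ep,-\eta}$ nor $\wt\Delta_{-\ep,-\eta}$ does.
\end{itemize}

\begin{prop}\label{prop:alg}
Suppose that $\Delta_{++}$, and one of $\Delta_{+-},\Delta_{-+}$, vanish at least
to second order along $V$. Then $\beta$ is constant on $V$.
\end{prop}

\noindent{\bf Proof.}
If the second function is $\Delta_{+-}$ we speak of the P case and write
$\kappa,c,\tb$ for $\alpha,C_P,\tb_P$. Otherwise we speak of the S case and
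write $\kappa,c,\tb$ for $\beta,C_S,\tb_S$. Let $\kappa^*,\tb^*$ refer to the
other wave. By (\ref{eq:plucker}), $k^2F^2=0$ on $V$. So $\tb(\kappa)$ is
parallel to each of $\tb(\pm\kappa),\tb^*(\pm\kappa^*)$. These four vectors span
$\C^2$ when $s\alpha\beta\neq0$, hence $\tb(\kappa)=0$ on $V$. That is, the pure
wave with exponent $\kappa$ is free. By ($**$), neither of
$\tb^*(\pm\kappa^*)$ vanishes identically on $V$.

Write $k=-i\xi$. We first show that, outside a discrete subset of $V$,
\begin{equation}
\xi\ \text{real}\ \Longrightarrow\ \re\kappa\leq0. \label{eq:stable}
\end{equation}
Discard the points where $s$, $\kappa$, $\kappa^*$ or one of
$\tb^*(\pm\kappa^*)$ vanishes. If $\xi$ is real and $\re\kappa>0$, the pure wave
$U$ is an eigenfunction, so $s^2$ is real. Choose the sign of $\kappa^*$ so that
$\re\kappa^*\geq0$, and let $U^*$ be the corresponding solution. Let a dot
denote the derivative in $s^2$ at fixed $\xi$. The second order zero gives
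$\det[\dot\tb,\tb^*]=0$, so $\dot\tb=c_1\tb^*$ for a scalar $c_1$. Then
$U_1=\dot U-c_1U^*$ has zero traction at the surface and is bounded, together
with its derivative. It solves $({\cal L}+\rho s^2)U_1=-\rho U$, where $\cal L$
is the formally self-adjoint elastic operator at wavenumber $\xi$. Pairing with
the exponentially decaying function $\overline U$ gives $\int\rho|U|^2=0$, which
is false. This proves (\ref{eq:stable}).

Now take a branch of $V$ at infinity. Either $\xi/\kappa\to0$, or
$\xi\to\infty$ and $\kappa\sim c_2\xi^\nu$ with $c_2\neq0$ and $\nu\leq1$
rational. In the latter case we apply (\ref{eq:stable}) on all the rays
$\arg\xi\in\pi\mathbb Z$. This excludes $0<\nu<1$, and if $\nu=1$ it forces
$c_2$ to be imaginary. Recall that $s^2=c^2(\kappa^2-\xi^2)$. In every case,
therefore, $s\to\infty$ and, for a suitable sign of $k$, $k/s$ tends to a real
$p\in[0,1/c]$. Moreover $p<1/c$ if $\kappa$ is unbounded on the branch. We may
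let $s$ tend to $+\infty$ or to $-\infty$, and $\kappa/s$ has the same limit
both ways.

In the P case $H(z,p)$ is positive definite on $[0,h]$, by (\ref{eq:fast}). Take
the free solution with $\wb(h)=\vb_P^\infty$. Since
$|\wb'|\leq{\rm const}\,|s||\wb|$, the quantity $|s|\int_0^h|\wb|^2$ is bounded
below. By (\ref{eq:flux}), the limit of $\wb(h)^*J\wb(h)$ is negative as
$s\to+\infty$ and positive as $s\to-\infty$. But $\wb(h)$ has the same limit in
both directions. So the P case does not occur.

In the S case, suppose $\beta$ is not constant. Then it is unbounded on some
branch, and there $p<1/C_S$ and $b_\infty\neq0$. Throughout the layer
$b>|\re a|$, so Lemma \ref{lem:dom} applies to $\pm JH$ as $s\to\pm\infty$. The
dominant eigenvector $\vb_S(\pm b_0)$ has the nonzero traction
$(\gamma_0,\mp2\mu_0pb_0)$, whereas our solution is free. Hence $\vb_S^\infty$
has no component along either of $\vb_S(\pm b_h)$, that is, it lies in the span
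of $\eb_1,\eb_2$. By (\ref{eq:interface}), $m=n=0$. This contradicts
$m+n=\rho_h+\rho_\infty$. \qed

Suppose now that $r$ has a zero or a pole along $V$. Exchanging the media if
necessary, we assume it is a zero. Let $\nu_{\ep\eta}$ be the order of
$r_{\ep\eta}$ along $V$. By ($**$), $\nu_{--}=0$ and one of
$\nu_{+-},\nu_{-+}$ is zero. By (\ref{eq:square}) the other equals $\nu_{++}$,
which is even. So Proposition \ref{prop:alg} applies to $\wt\Delta$, and $V$ is a
line $\beta={\rm const}$.

It follows that $r=r_0(\alpha,\beta)Q(\beta)$, where $r_0$ is homogeneous and $Q$
is rational with $Q(0)=1$. The substrates are equal, so Lemma
\ref{lem:basic}(b) gives $r_0=1$. By Lemma \ref{lem:basic}(c), $Q$ is even. By
Lemma \ref{lem:basic}(d), its zeros and poles lie in $\re\beta<0$. Hence $Q=1$
and $\wt\Delta=\Delta$. Then $\wt F=\pm F$ by (\ref{eq:plucker}), and the sign is
$+$ by Lemma \ref{lem:basic}(b).

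For $0\leq p<1/C_P$ and $s\neq0$, the map $\wb(h)\mapsto\Sigma(0)$ from $\C^4$
onto $\C^2$ has kernel $L$. We have shown that its six minors, in the basis of
substrate eigenvectors, are the same for both media. So $L=\wt L$, and Theorem
\ref{thm:layer} finishes the proof. \qed

\section{Proof of Theorem \ref{thm:modes}}\label{sec:modes}

The curves $X$, $\overline X$ meet any algebraic curve in a discrete set. So if
a mode is algebraic on a band, then by continuity its graph over that band comes
from $Y$.

\medskip\noindent{\bf Part (a)}\\
The points coming from $Y$ lie on a fixed algebraic curve in the $(\xi,\omega)$
plane. This curve has a bounded number of points over all but finitely many
$\xi$, and each eigenvalue has multiplicity at most two. This gives $N$.

For $\psi\in C_c^\infty(0,h)$, the divergence free displacement
$U=(\psi',-i\xi\psi)$ has Rayleigh quotient
$\xi^2(\int\mu|\psi|^2/\int\rho|\psi|^2+o(1))$ as $\xi\to\infty$. By
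(\ref{eq:fast}) and the min-max principle, the number of modes tends to
infinity. So some mode is not algebraic on some band, and Theorem
\ref{thm:main} applies.

\medskip\noindent{\bf Part (b)}\\
Using the Rayleigh wave of the surface material as a trial function, we get
$\limsup\omega_1/\xi\leq c_R$. Comparison with a soft and heavy homogeneous half
space gives $\liminf\omega_1/\xi>0$. Suppose points $(\xi,\omega_1(\xi))$ come
from $Y$ for arbitrarily large $\xi$. Then $Y$ has a branch at infinity on which
$k/s\to p\geq1/c_R>1/\min c_S$, on the physical sheet. We show that there is no
such branch.

Let $s=\mp i\omega$ with $\omega\to+\infty$, and apply Lemma \ref{lem:dom} to the
system satisfied by the exterior product of two solutions. The dominant
eigenvector is $\vb_P(\pm a)\wedge\vb_S(\pm b)$, and its traction minor at the
surface is $-R_+$. By (\ref{eq:wedge}) below, the coefficient of this
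eigenvector in $\vb_P^\infty\wedge\vb_S^\infty$ is a nonzero multiple of
$S_{\pm\pm}$. Since
\[
S_{++}-S_{--}=2\rho_h\rho_\infty(a_hb_\infty+a_\infty b_h)\neq0,
\]
the lemma applies for at least one sign. As $\Delta=0$ on the branch, we obtain
$R_+(k/s)=O(1/s)$. In terms of $y=(pc_S(0))^{-2}\in(0,1)$,
\[
R_+=\mu_0^2p^4\Big((2-y)^2-4\sqrt{(1-y)(1-y\mu_0/\sigma_0)}\Big).
\]
The bracket is strictly convex in $y$ and vanishes at $y=0$, so its zero in
$(0,1)$ is simple. Hence $R_+(p)=0$, and $k-ps$ is bounded on the branch and
therefore convergent.

Now let $s\to+\infty$ in (\ref{eq:asym}). Both $\tau_P$ and $\tau_S$ are
imaginary, with $|\tau_P|>|\tau_S|>0$. So a trigonometric sum with five distinct
frequencies tends to zero, and its coefficients must vanish. Here $R_-\neq0$ and
$W_0\neq0$, which gives $S_{+-}=S_{-+}=W=0$. By (\ref{eq:cross}) below, one of
$S_{++},S_{--}$ vanishes too. Thus, by (\ref{eq:wedge}), the plane of
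$\vb_P^\infty,\vb_S^\infty$ is that of $\vb_P(\ep a_h),\vb_S(\ep b_h)$ for some
$\ep$.

We compare the impedances (\ref{eq:Z}), in which $M>0$. The diagonal entries
give $\ep=+$ and
\[
a_\infty=ta_h,\qquad b_\infty=tb_h,\qquad M_\infty=M_h/t,
\]
where $t>1$ by (\ref{eq:fast}). Write $a_h=ipu$, $b_h=ipv$, so that $0<v<u<1$ and
$tv<1$. From $\mu=\rho/(p^2+b^2)$ we find
\[
2\mu_\infty-M_\infty=M_h\left(\frac1t-\frac{2tv(u-v)}{1-t^2v^2}\right).
\]
The right side is strictly decreasing in $t$ and equals $2\mu_h-M_h$ at $t=1$. So
the off-diagonal entries differ, a contradiction.

This proves that $\xi_0$ exists. A simple eigenvalue is real analytic in $\xi$.
So under the last hypothesis of (b), a polynomial relation on one band would
persist on all of $(\xi_1,\infty)$, which we have just excluded. \qed

\section{Proof of Theorem \ref{thm:layer}}\label{sec:layer}

Use $y=h-z$ in the first layer and $y=\wt h-z$ in the second, and replace $\wb$ by
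$D\wb$. The system keeps the form (\ref{eq:sys}), the free surfaces are at $y=h$
and $y=\wt h$, and the planes of free solutions agree at $y=0$. Let
$y_*=\min(h,\wt h)$, and let $\delta(y)$ be the Euclidean distance between the
two triples $(\lambda,\mu,\rho)$ at $y$. It is enough to prove that $\delta=0$
near $y=0$. Indeed, the planes agree wherever the layers have agreed so far, so
repeating the argument gives $\delta=0$ on $[0,y_*]$. Further, for $\re s>0$ a
nonzero free solution has positive flux at every point before its free surface,
by (\ref{eq:flux}), and zero flux at the surface. This forces $h=\wt h$.

Fix $p\in\{0,p_1\}$. Order the eigenvalues of $JH$ as
$(q_1,q_2,q_3,q_4)=(b,a,-a,-b)$. Let $B$ be the matrix of eigenvectors $\bb_j$,
normalized by $B^TJB={\rm diag}(1,1,-1,-1)$, and let $T_j(y)=\int_0^yq_j$. The
matrix $E=-B^{-1}B'$ is bounded and has zero diagonal. We look for solutions
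\[
\wb_j=e^{-sT_j(y)}\big(\bb_j+B\rb_j\big),\qquad
\rb_j={\cal T}_j(\mathbf 1_j+\rb_j),
\]
where $\mathbf 1_j$ is the $j$th coordinate vector and
\[
({\cal T}_j\rb)_i(y)=\int_{y_i}^y e^{-s\int_{y'}^y(q_i-q_j)}(E\rb)_i(y')\,dy',
\qquad y_i=\begin{cases}0,&i\leq j,\\ y_*,&i>j.\end{cases}
\]
The solution $\wb_1$ is the slow wave, and $\wb_2$ is a fast wave.

The rows $i\neq j$ of ${\cal T}_j$ have norm $O(1/\re s)$, and row $j$ involves
only the components $i\neq j$. So ${\cal T}_j^2$ is a contraction for
$\re s\geq s_0$, if $s_0$ is large, and $\rb_j=O(1/\re s)$. Let $\cH$ be the Hardy
space $H^2$ of the half plane $\re s>s_0$. The same bounds hold for
${\cal T}_j$ on $L^\infty((0,y_*);\cH)$, and ${\cal T}_j\mathbf 1_j$ lies in this
space by Plancherel's theorem. Hence $\|\rb_j(y,\cdot)\|_\cH$ is bounded in $y$.

A free solution $\sum c_j\wb_j$ has nonnegative flux at $y_*$. For $s_0$ large this
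gives
\[
|c_3|+|c_4|\leq{\rm const}\cdot e^{-2T_2(y_*)\re s}(|c_1|+|c_2|).
\]
Put $t_0=2\min(T_2(y_*),\wt T_2(y_*))$. For $i,j\in\{1,2\}$, the vectors $\wb_j(0)$
and $\wt\wb_i(0)$ are therefore within $O(e^{-t_0\re s})$ of the common plane of
free solutions, and $\Omega$ vanishes on that plane. So $\Omega(\wt\wb_i,\wb_j)$ is
$O(e^{-t_0\re s})$ at $y=0$, as it also is at $y_*$. Integrating
(\ref{eq:green}), we get
\begin{equation}
\int_0^{y_*}e^{-s(\wt T_i+T_j)(y)}\big(f_{ij}(y)+g_{ij}(y,s)\big)\,dy
=O\big(e^{-t_0\re s}/|s|\big). \label{eq:laplace}
\end{equation}
Here $\|g_{ij}(y,\cdot)\|_\cH\leq{\rm const}\cdot\delta(y)$, and
\[
f_{ij}=\wt\bb_i^TD(H-\wt H)\bb_j=(\wt q_i+q_j)\,\Omega(\wt\bb_i,\bb_j).
\]
The four pairs $(i,j)$ are the slow, the two mixed and the fast round trips.

By the Paley--Wiener theorem, the inverse Laplace transform of
(\ref{eq:laplace}) vanishes for $t<t_0$. At time $t=(\wt T_i+T_j)(y)$ the first
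term contributes $f_{ij}(y)/(\wt q_i+q_j)(y)$, and the second involves only the
depths less than $y$. Hence, for small $y$,
\begin{equation}
\|f_{ij}\|_{L^2(0,y)}\leq{\rm const}\int_0^y\delta. \label{eq:volterra}
\end{equation}

It remains to bound $\delta$ by the $f_{ij}$. Write $\bb_j=(\vb_j,Z\vb_j)$ with $Z$
as in (\ref{eq:Z}). The matrix ${\rm diag}(1,-1)Z$ is symmetric, so
\[
\Omega(\wt\bb_i,\bb_j)=\wt\vb_i^T\,{\rm diag}(1,-1)\,(Z-\wt Z)\vb_j.
\]
Thus $\sum|f_{ij}|$ controls $|Z-\wt Z|$. At $p=0$ we have
$Z={\rm diag}(\rho c_S,\rho c_P)$. Moreover $\chi(p)=1-(Z_{11}/Z_{22})^2$ satisfies
$\chi(0)/\chi(p_1)=1-p_1^2c_S^2$. So $\lambda,\mu,\rho$ are smooth functions of
$Z(0),Z(p_1)$, and $\delta\leq{\rm const}\sum_{p,i,j}|f_{ij}|$. Now
(\ref{eq:volterra}) gives
$\|\delta\|_{L^2(0,y)}\leq{\rm const}\sqrt y\,\|\delta\|_{L^2(0,y)}$, so $\delta=0$
near $0$. \qed

\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

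\subsection{The three round trips}

Write $\vb_{\ep\eta}=\vb_P(\ep a)\wedge\vb_S(\eta b)$. From (\ref{eq:interface})
and $mn-ldp^2=\rho_h\rho_\infty$ we obtain, at $z=h-$,
\begin{equation}
\rho_h^2\,\vb_P^\infty\wedge\vb_S^\infty
=\frac1{4a_hb_h}\sum_{\ep,\eta}\ep\eta\,S_{\ep\eta}\vb_{\ep\eta}
+W(\eb_1\wedge\eb_2+\eb_3\wedge\eb_4). \label{eq:wedge}
\end{equation}
The same relation gives $K_0K_3-K_1K_2=W^2$. With $\Pi_+=S_{++}S_{--}$ and
$\Pi_-=S_{+-}S_{-+}$ we therefore have
\begin{equation}
\Pi_+-\Pi_-=4a_hb_hW^2,\qquad R_+^2-R_-^2=4a_0b_0W_0^2. \label{eq:cross}
\end{equation}

Expand the solutions in the eigenvectors
$(\rho a)^{-1/2}\vb_P(\pm a)$ and $(\rho b)^{-1/2}\vb_S(\pm b)$, at slowness $k/s$.
The system becomes diagonal up to a bounded coupling matrix with zero diagonal.
The exterior product of two solutions then satisfies a $6\times6$ system with
diagonal part $-s(\pm a\pm b)$, $0$, $0$. Two of its components are coupled only
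if their diagonal entries differ by $s$ times a difference of two distinct
eigenvalues of $JH$. In the ranges (\ref{eq:range}) these differences do not
vanish on $[0,h]$.

The $j$th term of the Neumann series for this system is bounded by
$e^{|\re\theta|+|\re\phi|}\,{\rm const}^{j+1}/j!$. For $j\geq1$ it is
$o(e^{|\re\theta|+|\re\phi|})$, as one sees by approximating the coupling matrix in
$L^1$ by a smooth one and integrating by parts once. So the leading term is given
by the diagonal flow. From $z=h$ to $z=0$ this flow maps
\[
\vb_{\ep\eta}\mapsto\frac{\rho_ha_hb_h}{\rho_0\varkappa}\,
e^{\ep\theta+\eta\phi}\,\vb_{\ep\eta},\qquad
\eb_1\wedge\eb_2\mapsto\frac{\rho_h}{\rho_0}\,\eb_1\wedge\eb_2,\qquad
\eb_3\wedge\eb_4\mapsto\frac{\rho_h}{\rho_0}\,\eb_3\wedge\eb_4 .
\]
At the surface, the traction minors of these bivectors are $-R_{\ep\cdot\eta}$,
$-W_0$ and $-W_0$. Inserting this in (\ref{eq:wedge}) proves (a).

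\subsection{The limiting curve}

\begin{lemma}\label{lem:curve}
For all but finitely many $p\in(0,1/C_P)$, on every sheet, the coefficients of $T$
are nonzero, $dT\neq0$ where $T=0$, and the curve $\{T=0\}\subset\C^2$ is connected.
\end{lemma}

\noindent{\bf Proof.}
We first show that none of the algebraic functions
\begin{equation}
R_\pm,\qquad W_0,\qquad W,\qquad S_{\ep\eta},\qquad R_+^2\Pi_--R_-^2\Pi_+
\label{eq:list}
\end{equation}
vanishes identically in $p$. This is clear for $R_\pm$ and $W_0$. By
(\ref{eq:fast}), $1/C_P$ is smaller than every other branch point, so analytic
continuation can change the sign of $a_\infty$ alone. Also, $1/c_S(h-)$ differs from
the branch points of $a_h,a_\infty,b_\infty$. So in $S_{\ep\eta}$ we can change the
sign of $b_h$ alone.

If $W\equiv0$ then $lm\equiv nd\equiv0$. This gives $d=0$ and
$\rho_\infty=\rho_h$, contrary to $c_S(h-)<C_S$. If $S_{\ep\eta}\equiv0$ then also
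$S_{\ep,-\eta}\equiv0$, and (\ref{eq:cross}) gives $W\equiv0$.

Suppose the last function in (\ref{eq:list}) vanishes identically. By
(\ref{eq:cross}),
\[
K_0^2+K_3^2a_h^2b_h^2-K_1^2a_h^2-K_2^2b_h^2=\Lambda W^2,\qquad
\Lambda=\frac{a_hb_h(R_+^2+R_-^2)}{2a_0b_0W_0^2}.
\]
The parts odd in $a_\infty$ must agree, so
\[
l^2n^2+m^2d^2a_h^2b_h^2=\Lambda\,lmnd .
\]
As $p\to0$ the left side has a positive limit, since $d$ and $\rho_\infty-\rho_h$
are not both zero. Also $\Lambda\to+\infty$ and $mn\to\rho_h\rho_\infty$. So $ld$ is
positive for small $p$ and tends to zero. But
$ld=(\rho_\infty-\rho_h)d-d^2p^2$, and this cannot have both properties.

Now fix a $p$ at which no function in (\ref{eq:list}) vanishes. Let $u,v$ be
suitable translates of $\theta+\phi$ and $\theta-\phi$. Then
\[
T=A_1\cosh u+A_2\cosh v+A_3,
\]
where
\[
A_1^2=4R_+^2\Pi_+,\qquad A_2^2=4R_-^2\Pi_-,\qquad
A_3^2=4(R_+^2-R_-^2)(\Pi_+-\Pi_-).
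\]
Hence
\[
(A_3^2-A_1^2-A_2^2)^2-4A_1^2A_2^2=16(R_+^2\Pi_--R_-^2\Pi_+)^2\neq0 .
\]
So the four numbers $\pm A_1$, $-A_3\pm A_2$ are distinct. In particular $dT\neq0$
on the curve.

The map $(u,v)\mapsto A_1\cosh u=-A_3-A_2\cosh v$ makes the curve, minus a discrete
set, a covering of the plane minus these four points. A fiber is the product of a set
of values of $u$ and a set of values of $v$. Loops around $\pm A_1$ permute the
values of $u$ transitively and fix $v$. Loops around $-A_3\pm A_2$ do the same with
$u$ and $v$ exchanged. So the curve is connected. \qed

\subsection{Joining the zeros}

Fix a sheet and a $p$ as in Lemma \ref{lem:curve}. The Jacobian matrix $\cal J$ of
$(\theta,\phi)$ with respect to $(s,k)$ is constant along the line $p$, and
\[
\det{\cal J}=\tau_P\tau_S'-\tau_S\tau_P'
=p\left(\int_0^hb\int_0^h\frac1a-\int_0^ha\int_0^h\frac1b\right)>0,
\]
because $0<a<b$. This is where the difference of the two speeds is essential.

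Let $\zeta_j=(s_j,ps_j)$, with $\re s_j$ bounded and
$\operatorname{Im}s_j\to+\infty$. Pass to a subsequence along which $e^{s_j\tau_P}$
and $e^{s_j\tau_S}$ converge. By (\ref{eq:asym}), for some $\Theta\in\C^2$,
\begin{equation}
-4\rho_0\rho_h\varkappa\,s_j^{-4}\Delta(\zeta_j+\zeta)\longrightarrow
f(\zeta):=T(\Theta+{\cal J}\zeta) \label{eq:limit}
\end{equation}
locally uniformly for $\zeta\in\C^2$. By Lemma \ref{lem:curve}, $\{f=0\}$ is
connected and $df\neq0$ on it.

The extreme coefficients of $T$ are nonzero, so (\ref{eq:asym}) confines the zeros of
$\Delta$ on the line to a vertical strip. The restriction of any limit $f$ to the line
is an exponential sum with five distinct exponents, so it has a zero. By Hurwitz's
theorem there are infinitely many upper zeros of $\Delta$, and when they are ordered by
imaginary part the distances between consecutive ones are bounded. Taking
$\zeta_j$ to be zeros in (\ref{eq:limit}), we see that $d\Delta\neq0$ at all but
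finitely many of them.

Suppose infinitely many consecutive pairs $\zeta_j,\zeta_j'$ lay in different
components of $\{\Delta=0,\ d\Delta\neq0\}\cap\cK$. Along a subsequence,
(\ref{eq:limit}) holds and $\zeta_j'-\zeta_j\to\zeta'$. Join $0$ to $\zeta'$ by a path in
$\{f=0\}$. By the implicit function theorem, for large $j$ the zero set of
$\Delta(\zeta_j+\cdot)$ near this compact path is a smooth graph over $\{f=0\}$. So it
contains a path from $0$ to $\zeta_j'-\zeta_j$ on which $d\Delta\neq0$. The translate of
this path by $\zeta_j$ stays within a bounded distance of $\zeta_j$, hence in $\cK$. This
contradiction proves (b).

For (c) we use the physical sheet. For each regular $p$, the set $\Gamma$ lies in one
irreducible component of $\{\Delta=0\}$. There are countably many components, so the
same component $X$ occurs for uncountably many $p$. It has infinitely many points on a
line not contained in it, so it is not algebraic. The function $\Delta$ vanishes simply
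on $X$, and by reality on $\overline X$. Let $Y$ be the union of the remaining
components. It has finitely many points on each of these uncountably many lines.

We use the theorem of Lelong and Stoll [LG86, Chapter 3]: any union of irreducible
components of the zero set of an entire function of finite order on $\C^2$ is itself the
zero set of an entire function of finite order. Let $\psi$ be such a function for $Y$,
and put
\[
u=(\alpha\,\partial_\alpha\psi+\beta\,\partial_\beta\psi)/\psi .
\]
By Hadamard's theorem, $u(\alpha,t\alpha)$ is rational in $\alpha$ for uncountably many
real $t$. Its Taylor coefficients are rational in $t$, so by Lemma \ref{lem:kron}, $u$ is
a rational function. It has a pole along every component of $Y$ other than a line through
the origin. Only finitely many components pass through the origin, so $Y$ is algebraic.
\qed

\end{document}
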